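# Diagonalization of the $BC_n$ Difference Calogero-Sutherland System by Factorization

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short, self-contained proof of van Diejen's theorem that Koornwinder's polynomials diagonalize the quantum integrals of the $BC_n$ difference Calogero-Sutherland system, with explicit eigenvalues. The $r$th integral is written as a sum, over the $r$-element subsets of the particles, of products of two mutually adjoint half-step operators. This identity replaces the residue calculus of the earlier proofs. It also gives the symmetry of the integrals for all nonnegative couplings.

## 1. Introduction

Ruijsenaars' difference version [**9**] of the Calogero-Sutherland system has an analogue for the root system $BC_n$. Its simplest integral $\hat{\mathcal H}_1$ is due to Koornwinder [**5**], who showed that its eigenfunctions generalize the Askey-Wilson polynomials to $n$ variables. Van Diejen [**2, 3**] found explicit higher integrals $\hat{\mathcal H}_2,\ldots,\hat{\mathcal H}_n$ and proved that the same polynomials diagonalize them.

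The main work in his proof is to show that these operators preserve the invariant trigonometric polynomials. Their coefficients have poles on the reflection hyperplanes, and these disappear by symmetry. They also have poles on translates of those hyperplanes, and there the residues must be computed and matched.

In one variable the second kind of pole can be avoided. Let $i\beta=2\gamma$ be the step size and $2\pi/\alpha$ the period. The Askey-Wilson operator has the classical Sturm-Liouville form [**1**]

$$
\sum_{\varepsilon=\pm1}w(\varepsilon x)\,(e^{i\beta\varepsilon\partial}-1)=D^+D^-, \tag{1.1}
$$

where $w$ is given in (2.4) below and

$$
D^+=\sum_{\varepsilon=\pm1}w(\varepsilon x)\sin\alpha(\varepsilon x+\gamma)\,e^{\gamma\varepsilon\partial},\qquad
D^-=\frac{e^{\gamma\partial}-e^{-\gamma\partial}}{\sin\alpha x}.
$$

Each factor has poles only at the zeros of $\sin\alpha x$, and the two factors are adjoint to each other for suitable weights.

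We will show that all of van Diejen's integrals have this structure:

$$
\hat{\mathcal H}_r=\sum_{I\subset\{1,\ldots,n\},\ |I|=r}D_I^+D_I^-. \tag{1.2}
$$

Section 2 proves (1.2) by multiplying out. The two sides agree term by term, so no summation identity is involved. Section 3 deduces that $\hat{\mathcal H}_r$ is triangular. Section 4 deduces that it is symmetric, computes the eigenvalues, and ends with the statement of the theorem. No result from the references is used in the proof.

*Remarks: i.* Apart from [**3**], the closest earlier work is that of Rains [**8**, Section 2]. For $I=\{1,\ldots,n\}$ the operators $D_I^\pm$ are, up to constants, his raising and lowering operators. He proves that they preserve polynomials by dividing by the Weyl denominator, and he proves their adjointness by a half-step change of variables. He also observes that products of his operators are diagonal on the Koornwinder polynomials. The case $r=n$ is therefore essentially his, and we borrow both arguments. What is added here is the extension to proper subsets $I$, the identity (1.2) for every $r$, and the weights $M_I$ of Section 4. We know of no earlier source for these.

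*ii.* Diagonalizing an operator by showing that it is triangular and symmetric is the method of Sutherland [**12**] and Macdonald [**6**], also followed in [**5, 2, 3**]. As in [**2, 3**], we read off the triangularity and the eigenvalues from the behavior at infinity.

## 2. Factorization of the difference operators

Throughout we assume

$$
\alpha,\beta>0,\qquad g,\,g_0,\,g_1,\,g_0',\,g_1'\ge 0,
$$

and we put

$$
q=e^{-\alpha\beta},\qquad \gamma=i\beta/2,\qquad \rho_j=(n-j)g+\tfrac12(g_0+g_1+g_0'+g_1').
$$

For $J\subset\{1,\ldots,n\}$ and $\varepsilon\in\{\pm1\}^J$, let $e_{\varepsilon J}=\sum_{j\in J}\varepsilon_je_j$, where $e_1,\ldots,e_n$ is the standard basis. We write $(e^{c\,\partial_{\varepsilon J}}f)(x)=f(x+c\,e_{\varepsilon J})$. Whenever signs $\varepsilon$ are given, $u_j$ stands for $\varepsilon_jx_j$. A symbol $\pm$ inside an argument denotes the product over both signs. Thus $v(a\pm b)=v(a+b)v(a-b)$, and $v(\pm a\pm b)$ has four factors.

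The quantum integrals of [**3**] are

$$
\hat H_r=\sum_{\substack{J\subset\{1,\ldots,n\},\ |J|\le r\\ \varepsilon\in\{\pm1\}^J}}U_{J^c,\,r-|J|}\;V_{\varepsilon J;J^c}^{1/2}\;e^{i\beta\partial_{\varepsilon J}}\;V_{-\varepsilon J;J^c}^{1/2},\qquad r=1,\ldots,n, \tag{2.1}
$$

where

$$
V_{\varepsilon J;K}=\prod_{j\in J}w(u_j)\prod_{\substack{j,j'\in J\\ j<j'}}v(u_j+u_{j'})\,v(u_j+u_{j'}+i\beta)\prod_{\substack{j\in J\\ k\in K}}v(u_j\pm x_k), \tag{2.2}
$$

$$
U_{K,m}=(-1)^m\!\!\sum_{\substack{L\subset K,\ |L|=m\\ \varepsilon\in\{\pm1\}^L}}\ \prod_{l\in L}w(u_l)\prod_{\substack{l,l'\in L\\ l<l'}}v(u_l+u_{l'})\,v(-u_l-u_{l'}-i\beta)\prod_{\substack{l\in L\\ k\in K\setminus L}}v(u_l\pm x_k). \tag{2.3}
$$

The potentials $v,w$ and the weight function are built from

$$
v(z;a)=\frac{\sin\frac\alpha2(i\beta a+z)}{\sin\frac\alpha2z}=q^{-a/2}\,\frac{1-q^ae^{i\alpha z}}{1-e^{i\alpha z}},\qquad
d(z;a)=\prod_{p=0}^\infty\frac{1-q^pe^{i\alpha z}}{1-q^{p+a}e^{i\alpha z}}.
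$$

Namely, $v(z)=v(z;g)$, $d_v(z)=d(z;g)$, and

$$
\begin{aligned}
w(z)&=v(z;g_0)\,v(z+\tfrac\pi\alpha;g_1)\,v(z+\gamma;g_0')\,v(z+\gamma+\tfrac\pi\alpha;g_1'),\\
d_w(z)&=d(z;g_0)\,d(z+\tfrac\pi\alpha;g_1)\,d(z+\gamma;g_0')\,d(z+\gamma+\tfrac\pi\alpha;g_1').
\end{aligned} \tag{2.4}
$$

The weight function is $\Delta=\Delta_{\{1,\ldots,n\}}$, where

$$
\Delta_K=\prod_{k\in K}d_w(\pm x_k)\prod_{\substack{k,k'\in K\\ k<k'}}d_v(\pm x_k\pm x_{k'}). \tag{2.5}
$$

We work with the operators

$$
\hat{\mathcal H}_r=\sum_{|J|\le r,\ \varepsilon\in\{\pm1\}^J}U_{J^c,\,r-|J|}\;V_{\varepsilon J;J^c}\;e^{i\beta\partial_{\varepsilon J}}. \tag{2.6}
$$

The relation $\hat H_r\Delta^{1/2}=\Delta^{1/2}\hat{\mathcal H}_r$ will be checked in Section 4.

For a nonempty set $I\subset\{1,\ldots,n\}$, define

$$
D_I^+=\sum_{\varepsilon\in\{\pm1\}^I}A_{\varepsilon I}\,e^{\gamma\partial_{\varepsilon I}},\qquad
D_I^-=\sum_{\varepsilon\in\{\pm1\}^I}B_{\varepsilon I}\,e^{\gamma\partial_{\varepsilon I}}, \tag{2.7}
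$$

with

$$
\begin{aligned}
A_{\varepsilon I}&=\prod_{j\in I}w(u_j)\sin\alpha(u_j+\gamma)\prod_{\substack{j,j'\in I\\ j<j'}}v(u_j+u_{j'})\prod_{\substack{j\in I\\ k\notin I}}v(u_j\pm x_k),\\
B_{\varepsilon I}&=\prod_{j\in I}\frac1{\sin\alpha u_j}\prod_{\substack{j,j'\in I\\ j<j'}}v(u_j+u_{j'}).
\end{aligned}
$$

To prove (1.2), let $|I|=r$ and multiply the term of $D_I^+$ with signs $\varepsilon$ by the term of $D_I^-$ with signs $\sigma$. Put $J=\{j\in I\mid\sigma_j=\varepsilon_j\}$ and $L=I\setminus J$. The half steps add up on $J$ and cancel on $L$, so the product is

$$
A_{\varepsilon I}(x)\,B_{\sigma I}(x+\gamma e_{\varepsilon I})\;e^{i\beta\partial_{\varepsilon J}}.
$$

The shift in $B_{\sigma I}$ turns $\sigma_jx_j$ into $u_j+\gamma$ for $j\in J$, and into $-u_j-\gamma$ for $j\in L$. The sines therefore cancel up to the sign $(-1)^{|L|}$. The coefficient is thus $(-1)^{|L|}\prod_{j\in I}w(u_j)$ times one factor for each unordered pair $\{j,k\}$ meeting $I$:

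$$
\begin{array}{ll}
v(u_j+u_k)\,v(u_j+u_k+i\beta)&\text{if } j,k\in J,\\[2pt]
v(u_j+u_k)\,v(-u_j-u_k-i\beta)&\text{if } j,k\in L,\\[2pt]
v(u_j+u_k)\,v(u_j-u_k)=v(u_j\pm x_k)\quad&\text{if } j\in J,\ k\in L,\\[2pt]
v(u_j\pm x_k)&\text{if } j\in I,\ k\notin I.
\end{array} \tag{2.8}
$$

This is $V_{\varepsilon J;J^c}$ times the term of $U_{J^c,r-|J|}$ labeled by $L$ and $\varepsilon|_L$, sign included. As $(I,\varepsilon,\sigma)$ varies, each triple $(J,L,\varepsilon)$ with $J\cap L=\emptyset$ and $|J|+|L|=r$ occurs exactly once. This proves (1.2).

*Remark:* The expansion of $\hat{\mathcal H}_r$ over such triples is Eq. (3.2) of [**3**]. The factorization comes from viewing the splitting $I=J\cup L$ as a second choice of signs.

## 3. Triangularity

Let $\mathcal P$ be the algebra of Laurent polynomials in $e^{i\alpha x_1},\ldots,e^{i\alpha x_n}$. Let $W_I$ be the group of permutations and sign changes of the variables $x_j$, $j\in I$, and let

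$$
\delta_I=\prod_{j\in I}\sin\alpha x_j\prod_{\substack{j,k\in I\\ j<k}}(\cos\alpha x_j-\cos\alpha x_k)
$$

be its Weyl denominator. We drop the subscript when $I=\{1,\ldots,n\}$. We need the following familiar fact:

$$
\text{if $F$ is $W_I$-invariant and $\delta_IF\in\mathcal P$, then $F\in\mathcal P$.} \tag{3.1}
$$

Indeed, $\delta_IF$ is odd in each $x_j$, $j\in I$. As a function of these variables it is therefore $\prod_{j\in I}\sin\alpha x_j$ times a polynomial in the $\cos\alpha x_j$. That polynomial is antisymmetric, hence divisible by the Vandermonde product.

Up to invertible elements of $\mathcal P$, the denominator of $v(u_j\pm x_k)$ is $\cos\alpha x_j-\cos\alpha x_k$, and that of $w(u_j)$ is $\sin\alpha u_j\,\sin\alpha(u_j+\gamma)$. Hence

$$
\delta_IB_{\varepsilon I}\in\mathcal P,\qquad \delta A_{\varepsilon I}\in\mathcal P.
$$

By (2.7), the operators $D_I^\pm$ commute with all sign changes, and a permutation of the variables merely relabels $I$. So $D_I^-$ commutes with $W_I$, and the sum (1.2) commutes with $W$.

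Now let $f\in\mathcal P^W$. Applying (3.1) for $W_I$ gives $D_I^-f\in\mathcal P$. Applying it for $W$ then gives $\sum_{|I|=r}D_I^+D_I^-f\in\mathcal P$. Thus $\hat{\mathcal H}_r$ *maps $\mathcal P^W$ into itself.*

The space $\mathcal P^W$ has the basis

$$
m_\lambda=\sum_{\mu\in W\lambda}e^{i\alpha\mu\cdot x}=\sum_{\mu\in W\lambda}e^{-i\alpha\mu\cdot x},\qquad \lambda\in\Lambda=\{\lambda\in\mathbb Z^n\mid\lambda_1\ge\cdots\ge\lambda_n\ge0\}.
$$

Write $\mu\le\lambda$ if $\mu_1+\cdots+\mu_m\le\lambda_1+\cdots+\lambda_m$ for $m=1,\ldots,n$. In the coordinates $\xi_j=e^{i\alpha(x_j-x_{j+1})}$, with $x_{n+1}=0$, one has

$$
e^{i\alpha\mu\cdot x}=\prod_{m=1}^n\xi_m^{\mu_1+\cdots+\mu_m}.
$$

So $\mu\le\lambda$ holds precisely when $e^{i\alpha(\lambda-\mu)\cdot x}$ contains no negative power of any $\xi_m$. This is the case for every $\mu\in W\lambda$.

It follows from this, and from the formula for $v(z;a)$, that the functions below are holomorphic near $\xi=0$ and have the indicated values there:

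$$
\begin{aligned}
e^{i\alpha\lambda\cdot x}\,m_\lambda(x+i\beta e_{\varepsilon J})\big|_{\xi=0}&=\textstyle\prod_{j\in J}q^{-\varepsilon_j\lambda_j},\\
w(u_j)\big|_{\xi=0}&=q^{-\varepsilon_j\rho_n},\\
v(u_j+u_k+c)\big|_{\xi=0}&=q^{-\varepsilon_jg/2}\qquad(j<k,\ c\in\mathbb C).
\end{aligned} \tag{3.2}
$$

By (2.6), the Laurent polynomial $e^{i\alpha\lambda\cdot x}\hat{\mathcal H}_rm_\lambda$ is then holomorphic near $\xi=0$, so it contains no negative powers. This means that

$$
\hat{\mathcal H}_rm_\lambda=\sum_{\mu\in\Lambda,\ \mu\le\lambda}[\hat{\mathcal H}_r]_{\lambda,\mu}\,m_\mu,\qquad
[\hat{\mathcal H}_r]_{\lambda,\lambda}=e^{i\alpha\lambda\cdot x}\,\hat{\mathcal H}_rm_\lambda\big|_{\xi=0}. \tag{3.3}
$$

## 4. Eigenfunctions and eigenvalues

The function $d(z;a)$ equals $1$ if $a=0$, and is holomorphic for $\operatorname{Im}z>-\beta a$ if $a>0$. Hence $d_v$ and $d_w$ are holomorphic on a neighborhood of the half-plane $\operatorname{Im}z\ge0$. Both satisfy $\overline{d(z)}=d(-\bar z)$. So on $\mathbb R^n$ the weight $\Delta$ is continuous and almost everywhere positive, and

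$$
\langle f,h\rangle_\Delta=\int_{\mathbb T}f\,\bar h\,\Delta\,dx,\qquad\mathbb T=(\mathbb R/\tfrac{2\pi}\alpha\mathbb Z)^n,
$$

is an inner product on $\mathcal P$. The Koornwinder polynomial $p_\lambda$ is defined by the conditions

i. $p_\lambda\in m_\lambda+\operatorname{span}\{m_\mu\mid\mu\in\Lambda,\ \mu<\lambda\}$;

ii. $\langle p_\lambda,m_\mu\rangle_\Delta=0$ for all $\mu\in\Lambda$ with $\mu<\lambda$.

We first show that $D_I^+$ is adjoint to $D_I^-$. Let $|I|=r$. The product formula for $d(z;a)$ gives

$$
v(z)\,d_v(z)=q^{-g/2}d_v(z+2\gamma),\qquad w(z)\,d_w(z)=q^{-\rho_n}d_w(z+2\gamma). \tag{4.1}
$$

Consequently $\Delta A_{\varepsilon I}$ is $\Delta_{I^c}$ times the factors in the middle column below. The last column shows these factors after the substitution $x\to x-\gamma e_{\varepsilon I}$, that is, $u_j\to u_j-\gamma$ for all $j\in I$. Its final entry uses (4.1) once more.

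| indices | factor of $\Delta A_{\varepsilon I}$ | after the substitution |
|---|---|---|
| $j\in I$ | $q^{-\rho_n}d_w(u_j+2\gamma)\,d_w(-u_j)\sin\alpha(u_j+\gamma)$ | $q^{-\rho_n}d_w(\gamma\pm x_j)\sin\alpha u_j$ |
| $j\in I,\ k\notin I$ | $q^{-g}d_v(u_j\pm x_k+2\gamma)\,d_v(-u_j\pm x_k)$ | $q^{-g}d_v(\gamma\pm x_j\pm x_k)$ |
| $j<j'$ in $I$ | $q^{-g/2}d_v(u_j+u_{j'}+2\gamma)\,d_v(-u_j-u_{j'})\,d_v(\pm(u_j-u_{j'}))$ | $d_v(\pm x_j\pm x_{j'})\,v(-u_j-u_{j'})$ |

Multiplying the entries of the last column, we obtain

$$
(\Delta A_{\varepsilon I})(x-\gamma e_{\varepsilon I})=(-1)^rM_I(x)\,B_{-\varepsilon I}(x), \tag{4.2}
$$

where

$$
M_I=q^{-r\rho_r}\Delta_{I^c}\prod_{j\in I}\sin^2(\alpha x_j)\,d_w(\gamma\pm x_j)\prod_{\substack{j\in I\\ k\notin I}}d_v(\gamma\pm x_j\pm x_k)\prod_{\substack{j,j'\in I\\ j<j'}}d_v(\pm x_j\pm x_{j'}).
$$

The weight $M_I$ is independent of $\varepsilon$ and nonnegative on $\mathbb R^n$. Since $\overline{v(z)}=v(-z)$ for real $z$, the right side of (4.2) equals $M_I\overline{B_{\varepsilon I}}$ for real $x$.

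For $F,h\in\mathcal P$, consider the periodic meromorphic function

$$
G(x)=(\Delta A_{\varepsilon I})(x)\,F(x+\gamma e_{\varepsilon I})\,\overline{h(\bar x)}.
$$

At the points $x-s\gamma e_{\varepsilon I}$ with $x\in\mathbb R^n$ and $0\le s\le1$, every argument of $d_v$ and $d_w$ in the middle column has nonnegative imaginary part. So $G$ is holomorphic near these points. The integral $\int_{\mathbb T}G(x-s\gamma e_{\varepsilon I})\,dx$ is then independent of $s$, because its $s$-derivative is the integral of a directional derivative of a periodic function. Comparing $s=0$ with $s=1$ gives

$$
\int_{\mathbb T}\big(A_{\varepsilon I}e^{\gamma\partial_{\varepsilon I}}F\big)\,\bar h\,\Delta\,dx=\int_{\mathbb T}F\;\overline{B_{\varepsilon I}e^{\gamma\partial_{\varepsilon I}}h}\;M_I\,dx.
$$

Now let $f,h\in\mathcal P^W$, take $F=D_I^-f$, and sum over $\varepsilon$ and $I$. By (1.2),

$$
\langle\hat{\mathcal H}_rf,h\rangle_\Delta=\sum_{|I|=r}\int_{\mathbb T}D_I^-f\;\overline{D_I^-h}\;M_I\,dx. \tag{4.3}
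$$

The right side is Hermitian in $f$ and $h$, so $\hat{\mathcal H}_r$ *is symmetric on $\mathcal P^W$.*

By (3.3), the polynomial $\hat{\mathcal H}_rp_\lambda-[\hat{\mathcal H}_r]_{\lambda,\lambda}\,p_\lambda$ lies in the span of the $m_\mu$ with $\mu<\lambda$. It is also orthogonal to that span, since $\langle\hat{\mathcal H}_rp_\lambda,m_\mu\rangle_\Delta=\langle p_\lambda,\hat{\mathcal H}_rm_\mu\rangle_\Delta=0$ for $\mu<\lambda$. Hence

$$
\hat{\mathcal H}_rp_\lambda=[\hat{\mathcal H}_r]_{\lambda,\lambda}\,p_\lambda. \tag{4.4}
$$

To find the eigenvalue, we evaluate the term $(J,L,\varepsilon)$ of Section 2 at $\xi=0$ by means of (3.2). Put $K=(J\cup L)^c$, so that $|K|=n-r$, and consider a pair $j<k$.

- If $j\in J$, or if $j\in L$ and $k\in K$, then $x_j$ enters both $v$-factors in (2.8) with the sign $\varepsilon_j$. The pair contributes $q^{-\varepsilon_jg}$.
- Otherwise $x_j$ enters the two factors with opposite signs, or there is no factor. The pair contributes $1$.

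The contribution of the whole term to $[\hat{\mathcal H}_r]_{\lambda,\lambda}$ is therefore

$$
(-1)^{|L|}\prod_{j\in J}q^{-\varepsilon_j(\lambda_j+\rho_j)}\prod_{l\in L}q^{-\varepsilon_l\rho_{\nu(l)}},\qquad\nu(l)=n-|\{k\in K\mid k>l\}|.
$$

Summing over the signs replaces each of the $r$ factors $q^{-\varepsilon_j y}$ by $2\operatorname{ch}\alpha\beta y$.

For fixed $J$, a choice of $L$ is a shuffle of $r-|J|$ letters $L$ with $n-r$ letters $K$ along the ordered set $J^c$. Such a shuffle is specified by the number of $K$'s that follow each $L$. So $(\nu(l))_{l\in L}$ runs exactly once through the weakly increasing sequences of length $r-|J|$ in $\{r,\ldots,n\}$. We conclude that

$$
[\hat{\mathcal H}_r]_{\lambda,\lambda}=E_r\big(\operatorname{ch}\alpha\beta(\lambda_1+\rho_1),\ldots,\operatorname{ch}\alpha\beta(\lambda_n+\rho_n);\ \operatorname{ch}\alpha\beta\rho_r,\ldots,\operatorname{ch}\alpha\beta\rho_n\big), \tag{4.5}
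$$

where

$$
E_r(t_1,\ldots,t_n;s_r,\ldots,s_n)=2^r\sum_{\substack{J\subset\{1,\ldots,n\}\\ |J|\le r}}(-1)^{r-|J|}\prod_{j\in J}t_j\sum_{r\le l_1\le\cdots\le l_{r-|J|}\le n}s_{l_1}\cdots s_{l_{r-|J|}}. \tag{4.6}
$$

We next return to $\hat H_r$. The case $L=\emptyset$ of Section 2 reads $V_{\varepsilon J;J^c}(x)=A_{\varepsilon J}(x)B_{\varepsilon J}(x+\gamma e_{\varepsilon J})$. By (4.2), therefore,

$$
(\Delta V_{\varepsilon J;J^c})(x-\gamma e_{\varepsilon J})=(-1)^{|J|}M_JB_{-\varepsilon J}B_{\varepsilon J}.
$$

The right side is unchanged under $\varepsilon\to-\varepsilon$, whence

$$
(\Delta V_{-\varepsilon J;J^c})(x+i\beta e_{\varepsilon J})=(\Delta V_{\varepsilon J;J^c})(x).
$$

Take the same square root of both sides, which is the choice of branches implicit in [**3**]. Then $\hat H_r\Delta^{1/2}=\Delta^{1/2}\hat{\mathcal H}_r$ holds term by term.

Finally, the $p_\lambda$ form a basis of $\mathcal P^W$, so by (4.4) each commutator $[\hat{\mathcal H}_r,\hat{\mathcal H}_{r'}]$ annihilates $\mathcal P^W$. The commutator is a finite sum $f\mapsto\sum_{\kappa\in\mathbb Z^n}c_\kappa(x)f(x+i\beta\kappa)$ with meromorphic coefficients. For $\pi/\alpha>x_1>\cdots>x_n>0$, the points $x+i\beta\kappa$ are pairwise inequivalent modulo $W$ and the periods. Symmetric polynomials in the $\cos\alpha x_j$ can thus take arbitrary values at finitely many of these points, and so every $c_\kappa$ vanishes.

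We have proved the main result of [**3**].

**Theorem** (van Diejen). *Let $\alpha,\beta>0$ and $g,g_0,g_1,g_0',g_1'\ge0$. The difference operators $\hat H_1,\ldots,\hat H_n$ commute. For every $\lambda\in\Lambda$ and $r=1,\ldots,n$, the function $\Psi_\lambda=\Delta^{1/2}p_\lambda$ satisfies*

$$
\hat H_r\Psi_\lambda=E_r\big(\operatorname{ch}\alpha\beta(\lambda_1+\rho_1),\ldots,\operatorname{ch}\alpha\beta(\lambda_n+\rho_n);\ \operatorname{ch}\alpha\beta\rho_r,\ldots,\operatorname{ch}\alpha\beta\rho_n\big)\,\Psi_\lambda,
$$

*with $E_r$ given by (4.6). Equivalently, $p_\lambda$ is an eigenfunction of $\hat{\mathcal H}_r$ with this eigenvalue.*

*Remark:* The polynomial $2^{-r}E_r$ is the $r$th elementary symmetric function of $t_1,\ldots,t_n$ plus a linear combination of the lower ones. Since $\lambda_1+\rho_1\ge\cdots\ge\lambda_n+\rho_n\ge0$, the $n$ eigenvalues determine $\lambda$. By symmetry, the $p_\lambda$ are then pairwise orthogonal. Moreover, no nonzero polynomial vanishes at all the points $(\operatorname{ch}\alpha\beta(\lambda_j+\rho_j))_{j=1}^n$, as one sees by varying $\lambda_1$, then $\lambda_2$, and so on. The $n$ integrals are therefore algebraically independent.

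## 5. Concluding remarks

**5.1. Trigonometric identities.** In [**2**] the operators (2.6) appear with $U_{K,m}$ replaced by

$$
\tilde U_{K,m}=\sum_{p\ge1}(-1)^p\sum_{\substack{\emptyset=L_0\subsetneq L_1\subsetneq\cdots\subsetneq L_p\subset K\\ |L_p|=m,\ \varepsilon\in\{\pm1\}^{L_p}}}\ \prod_{a=1}^pV_{\varepsilon(L_a\setminus L_{a-1});\,K\setminus L_a},\qquad\tilde U_{K,0}=1.
$$

In [**3**] the equality $\tilde U=U$ is deduced by diagonalizing both families and comparing their spectra. The factorization gives it directly. Splitting off $L_1$ shows that $\tilde U$ is determined by $\tilde U_{K,0}=1$ and the recursion

$$
\sum_{\substack{J\subset K,\ |J|\le m\\ \varepsilon\in\{\pm1\}^J}}V_{\varepsilon J;K\setminus J}\,\tilde U_{K\setminus J,\,m-|J|}=0,\qquad1\le m\le|K|.
$$

The same recursion for $U$ says that $\hat{\mathcal H}_m1=0$ in the variables $x_k$, $k\in K$. By (1.2) it suffices that $D_I^-1=0$ for $I\ne\emptyset$. This holds because $D_I^-1$ lies in $\mathcal P$ and, for $j\in I$, tends to zero as $\operatorname{Im}x_j\to\pm\infty$. The proof above thus covers the operators of [**2**] as well.

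**5.2. Positivity.** Setting $h=f$ in (4.3) gives

$$
\langle\hat{\mathcal H}_rf,f\rangle_\Delta=\sum_{|I|=r}\int_{\mathbb T}|D_I^-f|^2M_I\,dx\ \ge\ 0.
$$

In particular, the alternating sums (4.5) are all nonnegative.

**5.3. Comparison with other proofs.** The poles at $x_j=\pm i\beta/2$ (modulo half-periods) and at $x_j=\pm x_k\pm i\beta$ are removed in [**2**] by two residue lemmas proved in an appendix, and in [**3**] by pairing terms with opposite residues. Neither $D_I^+$ nor $D_I^-$ has such poles. No residue is computed here, and no parameter has to be put in general position.

In [**3**] the symmetry is inferred from the form of (2.1), without a discussion of contours. In the extension to reduced root systems [**4**, Section 5], it is proved for integer couplings and then continued by rationality. Here a single half-step shift, across a region visibly free of poles, covers the whole parameter range, including its boundary.

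A different route to a commuting family diagonalized by the $p_\lambda$ goes through affine Hecke algebras [**7, 10, 11**]. It yields much more, including nonsymmetric polynomials and duality. It does, however, require the braid relations and the structure theory of those algebras, and matching its operators with the closed formulas (2.1)-(2.4) is a further step.
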